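\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}

\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
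\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title{Hilbert irreducibility for isogeny classes of elliptic curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On d\'emontre une forme du th\'eor\`eme d'irr\'eductibilit\'e de Hilbert valable simultan\'ement en tous les points d'une classe d'isog\'enie de courbes elliptiques. On en d\'eduit, pour presque toute courbe elliptique, l'analogue modulaire d'une conjecture de Zannier.

\medskip\noindent
We prove a form of Hilbert's irreducibility theorem which holds simultaneously at all the points of an isogeny class of elliptic curves. We deduce, for almost every elliptic curve, the modular analogue of a conjecture of Zannier.
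\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $K$ be a number field and let $F(X,T)$ be a polynomial, irreducible over $K(X)$. By Hilbert's theorem, $F(t,T)$ is irreducible for all $t\in K$ outside a set of density zero. Let us view $t$ as the $j$-invariant of an elliptic curve $E_t$, and let $\Sigma(t)\subset\ol\QQ$ be the set of $j$-invariants of the curves isogenous to $E_t$ over $\ol\QQ$. This is the \emph{Hecke orbit} of $t$. It is infinite and its elements have unbounded degree. We consider two questions.
\begin{enumerate}
\item Can one choose $t$ so that $F(t',T)$ is irreducible over $K(t')$ for \emph{every} $t'\in\Sigma(t)$?
\item Do these polynomials remain irreducible over the torsion field $K(E_{t,\tors})$, which contains the whole of $\Sigma(t)$?
\end{enumerate}

The first question asks for an isogeny class which avoids a thin set defined by a cover. The corresponding question for a proper subvariety of the moduli space of abelian varieties is the problem of Katz and Oort. It was solved by Chai and Oort \cite{CO} under the Andr\'e-Oort conjecture and by Tsimerman \cite{Ts} unconditionally. Masser and Zannier \cite{MZ} showed that, in a suitable count, almost all isogeny classes avoid the subvariety. For covers the question is already non-trivial on the $j$-line. Each isogeny degree produces a thin set of bad values of $t$, and a countable union of thin sets may be all of $K$.

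The second question is the modular form of a problem on torsion points. Dvornicich and Zannier \cite{DZ} proved that the fibres of a cover of a torus above torsion points are irreducible over the cyclotomic closure of $K$, outside a proper closed subset, provided that the pull-backs of the cover by isogenies are irreducible. Zannier \cite{Za} conjectured the following analogue for an abelian variety $A$: a cover of $A$ having points over $K(A_\tors)$ above a Zariski dense set of torsion points is birational to an isogeny. For related irreducibility theorems on abelian varieties see \cite{Za}, \cite{CDJLZ} and \cite{BFP}. We have not found the case of Hecke orbits treated in the literature. One difficulty is that the Galois homotheties, which relate a torsion point algebraically to some of its conjugates, act trivially on $\Sigma(t)$.

In our setting the obstruction comes from modular curves. If $F$ is the modular polynomial of level $2$, then $F(t',T)$ has the root $t$ whenever $t'$ is $2$-isogenous to $t$. Let $\cF$ be the field of modular functions for congruence subgroups, of all levels, with algebraic Fourier coefficients. Our main result says that there is no obstruction beyond $\cF$.

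\begin{teo}\label{main}
Let $K\subset L$ be number fields and let $F\in L[X,T]$ be such that $F(j,T)$ is irreducible in $\cF[T]$. For all $t\in K$ outside a set of density zero, the following statements hold.

(a) For every $t'\in\Sigma(t)$, the polynomial $F(t',T)$ is irreducible over $L(t')$.

(b) Let $k\supset L$ be any number field. For all but finitely many $t'\in\Sigma(t)$, the polynomial $F(t',T)$ is irreducible over $k^\ab(E_{t,\tors})$.
\end{teo}

The hypothesis on $F$ is necessary for (b), because a factorisation over $\cF$ specialises to a factorisation over $k(E_{t,\tors})$ for a suitable $k$. Finitely many exceptions have to be allowed in (b), as one sees by taking $F=T^2-X+1$ and $t'=t$. We will in fact determine the Galois group of $F(t',T)$ for any separable $F$ (theorem \ref{general}). This gives the following analogue of Zannier's conjecture.

\begin{cor}\label{zannier}
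Let $K\subset L$ be number fields, $Y$ a geometrically irreducible curve over $L$ and $h\colon Y\to\AAA^1$ a non-constant morphism. Assume that $h$ is not modular: there is no embedding of $\ol\QQ(Y)$ in $\cF$ over $\ol\QQ$ which sends $h$ to $j$. Then for all $t\in K$ outside a set of density zero and all number fields $k\supset L$, only finitely many points of $Y(k^\ab(E_{t,\tors}))$ lie above $\Sigma(t)$.
\end{cor}

The corollary applies in particular to the curves attached to non-congruence subgroups of the modular group.

We do not prove (b), or the corollary, for \emph{every} curve without complex multiplication. For an individual curve we obtain them as soon as it has supersingular reduction at two primes in each of finitely many sets of positive lower density (corollary \ref{criterion}). We do not know how to produce such primes for an arbitrary curve.

The idea of the proof is the following. Let $p$ be a supersingular prime of $E_t$. The Frobenius of $\FF_{p^2}$ acts as a scalar on the torsion of order prime to $p$. It therefore fixes many points of the Hecke orbit, and many of its conjugates have the same action on all the torsion. On the other hand, the Galois orbit of a distant point $t'$ of the Hecke orbit reduces onto the set of all supersingular points. Dividing one conjugate of Frobenius by another, we get an automorphism which is trivial on the torsion field, and whose action on the roots of $F(t',T)$ can be read off at two supersingular points of our choice. Thus finitely many primes control all but finitely many points of $\Sigma(t)$.

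It remains to find supersingular points with prescribed Frobenius class in a given cover. There are only about $p/12$ supersingular invariants in $\FF_{p^2}$, too few for Weil's estimates to be of use. We start from an \emph{ordinary} curve in another characteristic, lift it to a curve with complex multiplication, and compose its Frobenius with a complex conjugation.

Several of these ideas have been used before. Supersingular reduction of Galois orbits is the tool of Cornut \cite{Co} and Vatsal \cite{Va} in their work on Heegner points. The scalar Frobenius at a supersingular prime was used by Habegger \cite{Ha} to bound heights in torsion fields. The splitting of supersingular points in covers of modular curves was first studied by Ihara \cite{Ih}. The independence of a non-congruence cover from its Hecke translates is a variant of arguments of Ihara and Serre; see \cite{CDT}, section 4.

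\subsection{Notations and conventions.}

We take $\ol\QQ$ inside $\CC$ and put $\zeta_n=e^{2\pi i/n}$. For $k\subset\ol\QQ$ we write $G_k=\Gal(\ol\QQ/k)$, and $k^\ab$ is the maximal abelian extension of $k$. Densities of subsets of a number field are taken with respect to the height on $\PP^1$.

For $t\neq 0,1728$ we let $E_t$ be the curve
$$
y^2+xy=x^3-\frac{36}{t-1728}\,x-\frac{1}{t-1728}.
$$
We say that $t$ is \emph{supersingular at a prime} $\fp$ if it reduces to a supersingular invariant different from $0$ and $1728$. In that case $E_t$ has good reduction at $\fp$. The Galois action on the torsion of $E_t$ is denoted by $\rho_t$, with values in $\GL_2(\widehat\ZZ)$. The kernel of $\SL_2(\widehat\ZZ)\to\SL_2(\ZZ/e\ZZ)$ is denoted by $\mathbf K(e)$, and $\Gamma(e)=\mathbf K(e)\cap \SL_2(\ZZ)$. For an elliptic curve $E$, the product of its Tate modules at the primes different from $p$ is $T^pE$.

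For $n\geq3$, the curve $Y(n)$ is the moduli scheme over $\ZZ[1/n,\zeta_n]$ of elliptic curves with a basis of the $n$-torsion of Weil pairing $\zeta_n$. The sign of the pairing is chosen so that a point $\tau$ of the upper half plane $\HH$ corresponds to $(\CC/(\ZZ+\ZZ\tau),1/n,\tau/n)$. The function field $\cF_n$ of $Y(n)$ is a Galois extension of $\QQ(j)$, and $\cF$ is the compositum of $\ol\QQ$ and of all the $\cF_n$. It is a field of meromorphic functions on $\HH$, on which $\GL_2^+(\QQ)$ acts by $gf=f\circ g^{-1}$ (see \cite{Sh}, chapter 6).

\subsection{Contents of the paper}

In section 2 we attach to $F$ a Galois cover of a modular curve, with group $\Gamma$, and we show that suitable Hecke translates of this cover are independent (proposition \ref{indep}).

In section 3 we deduce that every conjugacy class of $\Gamma$ is the Frobenius class of a supersingular point, for a set of primes of positive lower density (proposition \ref{admissible}).

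In section 4 we study the reduction of Galois orbits in $\Sigma(t)$ at such a prime, and we construct elements of the Galois group of a fibre over the torsion field (theorem \ref{local}).

The results stated above are proved in section 5.

\section{Covers of modular curves and their Hecke translates.}

In this section we replace the polynomial $F$ by a Galois cover which stays connected along the modular tower. We then compare this cover with its translates.

\subsection{The cover attached to a polynomial.}\label{setup}

Let $F\in L[X,T]$ be non-constant and separable as a polynomial in $T$ over $L(X)$. Inside an algebraic closure of $\cF$, let $N_1$ be a finite Galois extension of $\QQ(j)$ which contains $L$ and the roots of $F(j,T)$. We enlarge $L$ and choose $m\geq3$ so that $L$ is Galois over $\QQ$, contains $\zeta_m$, and $N_1\cap\cF\subset L\cF_m$. Enlarging $L$ is harmless for all the statements we have to prove. The field $N=N_1L\cF_m$ is Galois over $\QQ(j)$. We put $\cN=N\cF$ and
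$$
\Delta=\Gal(N/\QQ(j)),\qquad \Gamma=\Gal(N/L\cF_m)=\Gal(\cN/\cF).
$$

Let $U\subset\AAA^1_\QQ$ be a non-empty open subset over which $N$ is unramified, and on which the leading coefficient and the discriminant of $F$ do not vanish. Normalising $U$ in $L\cF_m$ and in $N$, we obtain finite \'etale morphisms
$$
Z\lto X\lto U .
$$
Here $X$ is the inverse image of $U$ in $Y(m)_L$. The scheme $Z$ is a right torsor under $\Delta$ over $U$, and under $\Gamma$ over $X$.

For $t\in U(\ol\QQ)$ let $\Phi(t)$ be the set of $\ol\QQ$-points above $t$ of $Z$, viewed as a scheme over $\QQ$. The group $\Delta$ acts simply transitively on $\Phi(t)$. An element $\sigma\in G_\QQ$ maps $\Phi(t)$ to $\Phi(\sigma t)$ and commutes with $\Delta$. In particular, if $\sigma$ fixes one point of $\Phi(t)$, it fixes them all.

By $X(\ol\QQ)$ we mean the points of $X$ as a scheme over $L$. For $y\in X(\ol\QQ)$ let $\Phi(y)\subset \Phi(j(y))$ be its fibre in $Z$. A choice of $z\in\Phi(y)$ defines a homomorphism
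$$
\varphi_y\colon G_{L(y)}\lto\Gamma,\qquad \sigma z=z\cdot\varphi_y(\sigma),
$$
and another choice conjugates it by an element of $\Gamma$ (see for instance \cite{UY}, lemma 2.4).

\begin{lem}\label{roots}
Let $y\in X(\ol\QQ)$ and let $\Omega\subset\ol\QQ$ be a field containing $L(y)$. If $\varphi_y(G_\Omega)=\Gamma$, then the Galois group of $F(j(y),T)$ over $\Omega$ is isomorphic, as a permutation group, to the Galois group of $F(j,T)$ over $\cF$.
\end{lem}

\begin{proof}
The roots $r_i$ of $F(j,T)$ are regular functions on $Z$. Their values $r_i(z)$ are distinct and are the roots of $F(j(y),T)$. For $\sigma\in G_\Omega$ we have $\sigma(r_i(z))=r_i(z\cdot\varphi_y(\sigma))$, and the lemma follows.
\end{proof}

\subsection{Independence of translates.}

An automorphism of $\cF$ extends to the algebraic closure, and the image of a Galois extension of $\cF$ does not depend on the extension chosen. Hence $\SL_2(\QQ)$ acts on the set of finite Galois extensions of $\cF$. We recall that $\SL_2(\QQ)$ is perfect. It is generated by divisible subgroups, so it has no proper subgroup of finite index.

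We will use the following theorem of Moore (\cite{Mo}; see also \cite{PR}), which expresses the triviality of the metaplectic kernel of $\SL_2$ over $\QQ$ relative to the real place. \emph{A topological central extension of $\SL_2(\AAA_f)$ by a finite cyclic group, which splits over $\SL_2(\QQ)$, has a continuous splitting.} Here $\AAA_f$ is the ring of finite ad\`eles of $\QQ$.

\begin{lem}\label{stable}
Let $\cM$ be a finite Galois extension of $\cF$ whose group $Q$ is simple (and non-trivial). Then $\cM$ is not stable under $\SL_2(\QQ)$.
\end{lem}

\begin{proof}
Assume that it is stable. For some $n\geq3$ we have $\cM=\cM_n\otimes_{\ol\QQ\cF_n}\cF$, where $\cM_n$ is the function field of a Galois cover $W\to Y(n)_{\ol\QQ}$ with group $Q$. The inverse image in $\HH$ of its branch locus is a discrete set. It depends only on $\cM$, because the transition maps between the curves $Y(n)$ are \'etale. It is therefore stable under $\SL_2(\QQ)$. The orbits of this group in $\HH$ are dense, so the set is empty and $W\to Y(n)_{\ol\QQ}$ is \'etale.

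The map $\HH\to Y(n)(\CC)$ thus lifts to $W(\CC)$, and we obtain an embedding of $\cM$ in the field of meromorphic functions on $\HH$. As $\cM$ is Galois over $\cF$, all its $\cF$-embeddings have the same image. By stability, the formula $gf=f\circ g^{-1}$ defines an action of $\SL_2(\QQ)$ on $\cM$. The subgroup $\Gamma(n)$ acts on $\cM_n$ through the monodromy homomorphism $\mu\colon\Gamma(n)\to Q$. The cover $W$ stays connected over each $Y(n')$, so
\begin{equation}\label{onto}
\mu(\Gamma(n'))=Q\quad\mbox{for every multiple $n'$ of $n$.}
\end{equation}
The action of $\SL_2(\QQ)$ by conjugation on the finite group $Q=\Gal(\cM/\cF)$ is trivial. Restricting to $\cM_n$ and using (\ref{onto}), we see that $Q$ is abelian, hence cyclic.

Every element of $\cF$ is fixed by a congruence subgroup. By strong approximation the action of $\SL_2(\QQ)$ on $\cF$ extends to an action of $\SL_2(\AAA_f)$ with open stabilisers. Let
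$$
\cG=\{(g,\alpha)\in\SL_2(\AAA_f)\times\Aut(\cM) : \alpha\mbox{ acts on $\cF$ as $g$}\},
$$
where $\Aut(\cM)$ has the topology of pointwise convergence on the discrete set $\cM$. The group $\mathbf K(n)$ lifts to $\cG$ by acting trivially on $\cM_n$. This lift is open in $\cG$ and maps homeomorphically onto $\mathbf K(n)$. The group $\SL_2(\QQ)$ lifts too, and both lifts commute with $Q$. Since $\SL_2(\AAA_f)=\SL_2(\QQ)\mathbf K(n)$, the group $\cG$ is a topological central extension of $\SL_2(\AAA_f)$ by $Q$ which splits over $\SL_2(\QQ)$.

By Moore's theorem it has a continuous splitting. On the perfect group $\SL_2(\QQ)$ this splitting agrees with the one we have constructed. By continuity, some $\Gamma(n')$ acts trivially on $\cM_n$. This contradicts (\ref{onto}).
\end{proof}

For a positive integer $d$ and a finite Galois extension $\cM$ of $\cF$, let $\cM^{(d)}$ be the transform of $\cM$ by the automorphism $f(\tau)\mapsto f(d\tau)$ of $\cF$.

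\begin{prop}\label{indep}
There are perfect squares $d_1,d_2\geq1$ such that the four extensions $\cN$, $\cN^{(d_1)}$, $\cN^{(d_2)}$ and $\cN^{(d_1d_2)}$ are linearly disjoint over $\cF$.
\end{prop}

\begin{proof}
It suffices to show that for any finite Galois extension $\cM$ of $\cF$ there is a square $d$ such that $\cM\cap\cM^{(d)}=\cF$. Indeed, we may then apply this first to $\cN$ and next to $\cN\cN^{(d_1)}$.

The extension $\cM$ is stable under a congruence subgroup. After replacing it by the compositum of its finitely many transforms under $\SL_2(\ZZ)$, we may assume that it is stable under $\SL_2(\ZZ)$. Let $\cM_1,\dots,\cM_r$ be its minimal non-trivial Galois subextensions. Their groups are simple.

Suppose that $\cM\cap g\cM\neq\cF$ for all $g\in\SL_2(\QQ)$. Then for each $g$ there are $i,i'$ such that $g\cM_i=\cM_{i'}$. Thus $\SL_2(\QQ)$ is a finite union of cosets of the stabilisers of the $\cM_i$. When a group is a finite union of cosets, one of the subgroups involved has finite index (B.~H.~Neumann \cite{Ne}). So some $\cM_i$ is stable under $\SL_2(\QQ)$, contrary to lemma \ref{stable}.

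Hence $\cM\cap g\cM=\cF$ for some $g$. This property depends only on the double coset $\SL_2(\ZZ)g\SL_2(\ZZ)$, which contains a matrix $\diag(b^{-1},b)$ with $b$ a positive integer. We take $d=b^2$.
\end{proof}

\section{Frobenius classes of supersingular points.}

In this section we construct supersingular points with a prescribed Frobenius class in the cover $Z\to X$.

Fix an integer $B$, divisible by $6m$ and by the discriminant of $L$, such that our torsors extend to finite \'etale torsors
$$
\cZ\lto\cX\lto\cU ,
$$
where $\cU$ is open in $\AAA^1_{\ZZ[1/B]}$ and $\cX$ is its inverse image in $Y(m)_{\cO_L[1/B]}$. Let $x$ be a point of $\cX$ with values in a finite field $\FF$. We say that $x$ \emph{has class} $\gamma\in\Gamma$ if there is $z\in\cZ(\ol\FF)$ above $x$ which the Frobenius of $\FF$ sends to $z\cdot\gamma$. This depends only on the conjugacy class of $\gamma$.

\begin{defini}
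Let $\gamma\in\Gamma$. A prime $\fp$ of $L$, of residue characteristic $p$, is \emph{$\gamma$-admissible} if the following conditions hold.
\begin{enumerate}
\item $p$ does not divide $B$ and $p\equiv-1 \pmod m$.
\item There is a homomorphism $\lambda\colon\cO_L\to\FF_{p^2}$ with kernel $\fp$.
\item There are supersingular points $x_0,x_1\in\cX(\FF_{p^2})$ lying over $\lambda$ such that $x_0$ has class $1$ and $x_1$ has class $\gamma$.
\end{enumerate}
\end{defini}

\begin{prop}\label{admissible}
For each $\gamma\in\Gamma$, the set of prime numbers lying below a $\gamma$-admissible prime has positive lower density.
\end{prop}

We fix $\gamma$, and $d_1,d_2$ as in proposition \ref{indep}. We put
$$
n=d_1d_2,\qquad D=\{1,d_1,d_2,n\}.
$$
If $\Gamma$ is not trivial, these four integers are distinct. If it is trivial, coincidences among them play no role below.

\subsection{An ordinary curve.}

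\begin{lem}\label{ordinary}
There are a prime $q\nmid Bn$, an ordinary elliptic curve $E$ over $\FF_q$, and for each prime $l\mid n$ an invertible ideal $\fl$ of norm $l$ in $\cO=\End(E)$, with the following property. For $d\mid n$ put
$$
\fa_d=\prod_{l\mid n}\fl^{\,v_l(d)},\qquad s_d=j(E/E[\fa_d]).
$$
Then for each $d\in D$ there is a point of $\cX(\FF_q)$ above $s_d$, which has class $\gamma$ if $d=1$ and class $1$ otherwise.
\end{lem}

\begin{proof}
Put $A=2mn$ and $M=2An$, so that $M$ divides $A^2$. We work over $L(\zeta_M)$. For $d\in D$ the map $\tau\mapsto d\tau$ induces a morphism $v_d\colon Y(A)\to Y(m)$. The $j$-invariant of $v_d(E,P,Q)$ is that of $E/C_d$, where $C_d$ is generated by $(A/d)P$. Let $V\subset Y(A)$ be the intersection of the open sets $v_d^{-1}(X)$.

Consider the fibre product over $V$ of $Y(M)$ and of the four covers $v_d^*Z$. It is an \'etale Galois cover of $V$ with group $S\times\Gamma^4$, where $S$ is the kernel of $\SL_2(\ZZ/M\ZZ)\to\SL_2(\ZZ/A\ZZ)$. By proposition \ref{indep} it is geometrically connected. Let $q$ be a large prime which splits completely in $L(\zeta_M)$, and reduce the cover at a prime above $q$. The reduction is geometrically connected, with the same genus and the same number of points at infinity. By Weil's estimates every conjugacy class of $S\times\Gamma^4$ is the Frobenius class of a point of $V(\FF_q)$.

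The matrix $\diag(1+A,1-A)$ belongs to $S$. We therefore find a point $(E,P,Q)\in V(\FF_q)$ whose images under the $v_d$ have the required classes, and whose Frobenius endomorphism $\pi$ acts on $E[M]$ by $\diag(1+A,1-A)$, in a basis lifting $(P,Q)$. The trace of $\pi$ is congruent to $2$ modulo $A$, so it is not zero. As $q\geq5$, the curve $E$ is ordinary.

The endomorphism $\pi-1+A$ acts on $E[M]$ by $\diag(2A,0)$. It is thus equal to $2A\beta$ for some $\beta\in\cO$, and $\beta$ acts on $E[n]$ by $\diag(1,0)$ in the basis $(A/n)P$, $(A/n)Q$. The ring $\cO/n\cO$ has $n^2$ elements and acts faithfully on $E[n]$. Hence it is the ring of diagonal matrices. It follows that each $l\mid n$ splits in $\cO$ and that $\fl=(l,\beta-1)$ is invertible of norm $l$. Moreover $E[\fa_d]=C_d$, which proves the lemma.
\end{proof}

\subsection{Passage to supersingular reduction.}

We use the theory of complex multiplication and Deuring's theorems on lifting and reduction (see \cite{La}, chapters 10 and 13).

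\begin{proof}[Proof of proposition \ref{admissible}]
Keep the notation of lemma \ref{ordinary}. Fix a place of $\ol\QQ$ above $q$ and a Frobenius element $a\in G_\QQ$ at this place. The curve $E$ lifts to a curve $\wt E$ over $\ol\QQ$ with the same endomorphism ring $\cO$. For $d\mid n$ put
$$
t_d=j(\wt E/\wt E[\fa_d]).
$$
It lies in the ring class field $H$ of $\cO$ and reduces to $s_d$.

The prime $q$ is the norm of $\pi\in\cO$. It does not divide the discriminant of $\ZZ[\pi]$, because $E$ is ordinary. Hence $q$ splits completely in $H$. It also splits completely in $L$, so $a$ is trivial on $L$ and on $H$. For $d\in D$, the cover $\cZ\to\cU$ is finite \'etale and $s_d\in\cU(\FF_q)$. Reduction therefore identifies $\Phi(t_d)$ with the fibre above $s_d$, compatibly with $\Delta$ and with Frobenius. We obtain:
\begin{enumerate}
\item $a$ acts trivially on $\Phi(t_{d_1})$, $\Phi(t_{d_2})$ and $\Phi(t_n)$.
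\item There is $z\in\Phi(t_1)$ such that $az=z\cdot\gamma$.
\end{enumerate}

The integer $n$ is a square, say $n=b^2$, and $\fa_n=\fa_b^2$. The number $t_b$ is conjugate over $\QQ$ to the real number $j(\CC/\cO)$. Let $c\in G_\QQ$ be a conjugate of complex conjugation which fixes $t_b$. It acts on the class group of $\cO$ by inversion. Thus it sends the translate of $t_b$ by an ideal class $\fb$ to the translate of $t_b$ by $\fb^{-1}$. Taking $\fb=\fa_d\fa_b^{-1}$, we find
$$
c(t_d)=t_{n/d}.
$$
So $c$ exchanges $\Phi(t_1)$ with $\Phi(t_n)$, and $\Phi(t_{d_1})$ with $\Phi(t_{d_2})$. As $c^2=1$, property (1) shows that $cac$ acts trivially on $\Phi(t_1)$ and on $\Phi(t_{d_1})$. Put $\iota=ac$. Then $\iota^2=a\cdot cac$, hence
\begin{equation}\label{square}
\iota^2z=z\cdot\gamma,\qquad \mbox{$\iota^2$ acts trivially on $\Phi(t_{d_1})$.}
\end{equation}

Let $R$ be a finite Galois extension of $\QQ$ containing $L$ and $H$, over which the points of $\Phi(t_1)$ and $\Phi(t_{d_1})$ are defined. By Chebotarev's theorem, the primes $p$ lying below a prime of $R$ with Frobenius $\iota|_R$ have positive density. Take such a prime of $R$, with $p$ so large that $p\nmid B$ and that $t_1$ and $t_{d_1}$ reduce into $\cU$.

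The element $\iota$ agrees with $c$ on $\zeta_m$ and on $\cO\otimes\QQ$. Hence $p\equiv-1\pmod m$ and $p$ is inert in $\cO\otimes\QQ$. In particular the reductions of $t_1$ and $t_{d_1}$ are supersingular.

Let $\Fr$ be the $p^2$-power map, which is induced by $\iota^2$. By (\ref{square}), the reduction $\ol z\in\cZ(\ol\FF_p)$ of $z$ satisfies $\Fr(\ol z)=\ol z\cdot\gamma$. Its image $x_1$ in $\cX$ is thus an $\FF_{p^2}$-point of class $\gamma$. It lies over some $\lambda\colon\cO_L\to\FF_{p^2}$. Let $x_0\in\cX(\ol\FF_p)$ be any point lying over $\lambda$ and over the reduction of $t_{d_1}$. By (\ref{square}) again, $\Fr$ fixes every point of $\cZ$ above $x_0$. So $x_0$ is an $\FF_{p^2}$-point of class $1$, and the kernel of $\lambda$ is $\gamma$-admissible.
\end{proof}

\section{Reduction of Galois orbits in an isogeny class.}

In this section we show that the conjugates of a distant point of a Hecke orbit reduce onto all the supersingular points. It is essential that we use only automorphisms which are trivial on the $p$-power torsion. We then compare two conjugates of a Frobenius element.

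\subsection{Isogenies between supersingular curves.}

Fix a prime $p\nmid 6m$. We use only bases of prime-to-$p$ Tate modules whose Weil pairing is a fixed generator of $\prod_{l\neq p}\ZZ_l(1)$. A homomorphism between two such modules then has a determinant, and the determinant of an isogeny is its degree. A homomorphism is \emph{primitive} if it is non-zero modulo every prime $l\neq p$.

\begin{lem}\label{theta}
Let $e\geq1$ be prime to $p$. There is a constant $n_0=n_0(p,e)$ with the following property. Let $E_1,E_2$ be supersingular curves over $\ol\FF_p$, and let $\psi\colon T^pE_1\to T^pE_2$ be a primitive homomorphism whose determinant is an integer $n\geq n_0$ prime to $p$. Then there are an isogeny $\phi\colon E_1\to E_2$ of degree $n$, and elements $u\in\SL(T^pE_1)$ and $v\in\SL(T^pE_2)$ congruent to $1$ modulo $e$, such that
$$
\phi\, u=v\,\psi .
$$
\end{lem}

\begin{proof}
There are finitely many pairs $(E_1,E_2)$, so we may fix one. The group $\Lambda=\Hom(E_1,E_2)$ has rank four and the degree is a positive definite form on it. For $l\neq p$, the quadratic module $\Lambda\otimes\ZZ_l$ is $\Hom(T_lE_1,T_lE_2)$ with the determinant. At $p$ it is the maximal order of the quaternion division algebra with the reduced norm.

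We first count the primitive $\phi\in\Lambda$ of degree $n$ which are congruent to $\psi$ modulo $e$. The theta series of a coset of $e\Lambda$ in $\Lambda$ is a modular form of weight two. By Siegel's formula for lattice cosets (see \cite{Sh2}), it differs by a cusp form from the series whose coefficients are the products of the local densities. The $n$-th coefficient of a cusp form of weight two is $O(n^{1/2+\epsilon})$ (see \cite{De}). There are finitely many cosets, and vectors congruent to $\psi$ are automatically primitive at the primes dividing $e$. By M\"obius inversion over the other common divisors, our count is
$$
\kappa\, n\prod_l\delta_l+O(n^{1/2+\epsilon}).
$$
Here $\kappa>0$ and the implied constant do not depend on $\psi$, and $\delta_l$ is the density of the primitive solutions of $\deg\phi=n$ in the given coset of $\Lambda\otimes\ZZ_l$.

All these solutions are smooth modulo $l$, so Hensel's lemma computes the densities. For $l\mid e$ there is a solution, namely $\psi$, and $\delta_l=l^{-3v_l(e)}$. For $l\nmid ep$ we have $\delta_l=1-l^{-2}$ if $l\nmid n$, and $\delta_l=(1-l^{-2})(1+l^{-1})$ if $l\mid n$. Finally $\delta_p=1+p^{-1}$. The product is bounded below independently of $\psi$, so $\phi$ exists when $n$ is large.

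We now construct $u$ and $v$ at each prime $l\neq p$. A primitive matrix of determinant $n$ lies in $\SL_2(\ZZ_l)\,\diag(1,n)\,\SL_2(\ZZ_l)$. This settles the case $l\nmid e$. If $l\mid e$, it allows us to choose the bases so that $\psi=\diag(1,n)$. Let $(a,b)$ be the first row of $\phi$ and $c$ its lower left entry. Then $a\equiv1$ and $b\equiv c\equiv0$ modulo $e$, and
$$
\phi=
\begin{pmatrix}a&0\\ c&a^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\ 0&n\end{pmatrix}
\begin{pmatrix}1&b/a\\ 0&1\end{pmatrix}.
$$
The outer factors are the components of $v$ and $u^{-1}$.
\end{proof}

Let $C\subset E_1$ be a cyclic subgroup of order prime to $p$, and let $\alpha$ be a basis of $(E_1/C)[m]$. The group $\SL(T^pE_1)$ acts on the torsion of $E_1$ of order prime to $p$. An element $u$ of this group therefore transforms $(C,\alpha)$ into a pair $(uC,u\alpha)$ of the same kind. Fix a primitive $m$-th root of unity in $\ol\FF_p$, and hence a curve $Y(m)_{\ol\FF_p}$.

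\begin{lem}\label{surj}
Let $e$ be a multiple of $m$ prime to $p$. Let $E_1$ be a supersingular curve, $C\subset E_1$ a cyclic subgroup of order $n\geq n_0(p,e)$ prime to $p$, and $(E_1/C,\alpha)$ a point of $Y(m)_{\ol\FF_p}$. Every supersingular point of $Y(m)_{\ol\FF_p}$ is of the form $(E_1/uC,u\alpha)$, with $u\in\SL(T^pE_1)$ congruent to $1$ modulo $e$.
\end{lem}

\begin{proof}
Let $(E_2,\alpha_2)$ be a supersingular point. The bases $\alpha$ and $\alpha_2$ have the same Weil pairing. Hence there is an isomorphism $T^p(E_1/C)\to T^pE_2$ of determinant one which sends $\alpha$ to $\alpha_2$. Its composite $\psi$ with $T^pE_1\to T^p(E_1/C)$ is primitive of determinant $n$. On the torsion of order prime to $p$, the map $\psi$ has kernel $C$ and sends $\alpha$ to $\alpha_2$. Take $\phi,u,v$ as in lemma \ref{theta}. The isogeny $\phi=v\psi u^{-1}$ has kernel $uC$, and it sends $u\alpha$ to $v\alpha_2=\alpha_2$.
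\end{proof}

\subsection{Quotients of Frobenius elements.}

\begin{teo}\label{local}
Let $\gamma\in\Gamma$, let $\fp$ be a $\gamma$-admissible prime above $p$, and let $e\geq1$. There is a constant $n_1=n_1(p,e)$ with the following property.

Let $t\in L$ be supersingular at $\fp$. Let $L'$ be a Galois extension of $L$, possibly infinite, such that $\rho_t(G_{L'})\supset\mathbf K(e)$, and put $\Omega=L'(E_{t,\tors})$. Let $C\subset E_t$ be a cyclic subgroup whose prime-to-$p$ part has order at least $n_1$, and let $y=(E_t/C,\alpha)$ be a point of $Y(m)(\ol\QQ)$. Then $y\in X(\Omega)$ and $\varphi_y(G_\Omega)$ contains a conjugate of $\gamma$.
\end{teo}

\begin{proof}
Let $e'$ be the prime-to-$p$ part of $em$ and take $n_1=n_0(p,e')$. Write $E=E_t$ and $C=C_p\oplus C'$, where $C_p$ is the $p$-part. It is clear that $y$ is defined over $\Omega$.

Let $\lambda,x_0,x_1$ be as in the definition of an admissible prime. Fix a place $w$ of $\ol\QQ$ above $\fp$, and identify its residue field with $\ol\FF_p$ compatibly with $\lambda$.

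\begin{lem}\label{sigma}
There is an element $\sigma\in G_L$ of the decomposition group of $w$ which induces $x\mapsto x^{p^2}$ on the residue field, stabilises $C_p$, and acts on $T^pE$ as the scalar $\pm p$.
\end{lem}

\begin{proof}
The residue field of $\fp$ is contained in $\FF_{p^2}$, so some $\sigma$ satisfies the first condition. On the reduction of $E$, multiplication by $p$ is purely inseparable of degree $p^2$. It thus differs from the $p^2$-Frobenius by an automorphism. This automorphism is $\pm1$, because the invariant is not $0$ or $1728$. The third condition follows.

Let $p^r$ be the order of $C_p$; we may assume that $r\geq1$. The formal group of $E$ has height two and $L_\fp$ is unramified over $\QQ_p$. By Weierstrass preparation applied to $[p^r]/[p^{r-1}]$, the parameters of the points of exact order $p^r$ are the roots of an Eisenstein polynomial. So the inertia group of $w$ permutes these points transitively. After multiplying $\sigma$ by an element of inertia, we may assume that it fixes a generator of $C_p$. This does not affect the other two conditions.
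\end{proof}

Let $E_1$ be the reduction of $E/C_p$ at $w$. We identify $T^pE$ with $T^pE_1$. Let $u\in G_L$ be such that $\rho_t(u)$ has determinant one and trivial component at $p$. Then $uy=(E/(C_p\oplus uC'),u\alpha)$ reduces to $(E_1/uC',u\alpha)$. By lemma \ref{surj} and the assumption on $L'$, there are $u_0,u_1\in G_{L'}$, acting trivially on $E[p^\infty]$, such that $y_i=u_iy$ reduces to $x_i$. As $\cX$ is open, the points $y_i$ lie in $X$, and so does $y$.

The element $\sigma$ stabilises $C_p\oplus u_iC'$. It multiplies $u_i\alpha$ by $\pm p$, which is $\mp1$ modulo $m$. Since $-1$ is an automorphism of every elliptic curve, $\sigma$ fixes $y_0$ and $y_1$. Reduction at $w$ identifies $\Phi(y_i)$ with the fibre of $\cZ$ above $x_i$. Hence $\sigma$ acts trivially on $\Phi(y_0)$, and $\sigma z=z\cdot\gamma$ for some $z\in\Phi(y_1)$.

Put $\sigma_i=u_i^{-1}\sigma u_i$. These elements fix $y$. The bijections $u_i\colon\Phi(y)\to\Phi(y_i)$ commute with $\Gamma$, so $\varphi_y(\sigma_0)=1$ and $\varphi_y(\sigma_1)$ is conjugate to $\gamma$. It remains to check that
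$$
\theta=\sigma_1\sigma_0^{-1}
$$
belongs to $G_\Omega$. The $u_i$ lie in the normal subgroup $G_{L'}$ of $G_L$, so $\theta\in G_{L'}$. The matrix $\rho_t(\sigma)$ is scalar away from $p$, and $\rho_t(u_i)$ is trivial at $p$. These matrices therefore commute, and $\rho_t(\sigma_0)=\rho_t(\sigma)=\rho_t(\sigma_1)$. Thus $\theta$ acts trivially on $E_\tors$.
\end{proof}

\begin{cor}\label{criterion}
Let $P$ be a finite set of primes of $L$ and let $e\geq1$. There is a constant $n_2=n_2(P,e)$ with the following property. Let $t\in L$ satisfy the condition
\begin{itemize}
\item[$(*)_P$] for each $\gamma\in\Gamma$, there are two $\gamma$-admissible primes in $P$, of different residue characteristics, at which $t$ is supersingular.
\end{itemize}
Let $L'/L$ be a Galois extension with $\rho_t(G_{L'})\supset\mathbf K(e)$, and let $t'=j(E_t/C)$ with $C$ cyclic of order at least $n_2$. Then $t'\in U(\ol\QQ)$, and the Galois group of $F(t',T)$ over $L'(E_{t,\tors})$ is isomorphic, as a permutation group, to the Galois group of $F(j,T)$ over $\cF$.
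\end{cor}

\begin{proof}
Let $n_2$ be the largest of the numbers $n_1(p,e)^2$, for $p$ below an admissible prime of $P$. Choose a point $y$ of $Y(m)$ above $t'$, and put $\Omega=L'(E_{t,\tors})$.

Fix $\gamma$. For one of the two characteristics $p$ given by $(*)_P$, the $p$-part of $C$ has order at most $|C|^{1/2}$. The prime-to-$p$ part then has order at least $n_1(p,e)$, and theorem \ref{local} applies. Hence $y\in X(\Omega)$ and the subgroup $\varphi_y(G_\Omega)$ meets every conjugacy class of $\Gamma$. A finite group is not the union of the conjugates of a proper subgroup, so $\varphi_y(G_\Omega)=\Gamma$. We conclude by lemma \ref{roots}.
\end{proof}

\section{The irreducibility theorems.}

In this section we show that almost all $t\in K$ satisfy the condition $(*)_P$ for some $P$, and we prove the results of the introduction. We recall that $K\subset L$.

\subsection{Curves with admissible supersingular primes.}

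\begin{lem}\label{sieve}
For every $\epsilon>0$ there is a finite set $P$ of primes of $L$ such that the set of $t\in K$ which do not satisfy $(*)_P$ has upper density at most $\epsilon$.
\end{lem}

\begin{proof}
It suffices to treat one $\gamma$ at a time. For each $p$ in the set of proposition \ref{admissible}, choose a $\gamma$-admissible prime $\fp$ above $p$. The residue field $\FF$ of $\fp\cap K$ is $\FF_p$ or $\FF_{p^2}$. Let $\omega_p$ be the proportion of the points of $\PP^1(\FF)$ which are supersingular invariants different from $0$ and $1728$.

There are $p/12+O(1)$ supersingular invariants in $\FF_{p^2}$. The number of those in $\FF_p$ is at least half the class number of $\QQ(\sqrt{-p})$, so it tends to infinity. In both cases $\omega_p\geq 1/(20p)$ for large $p$. Therefore $\sum\omega_p$ diverges.

The points of $\PP^1(K)$, ordered by height, are equidistributed modulo any finite set of primes (see \cite{Pe}). The conditions of being supersingular at finitely many of our primes are thus independent events, of densities $\omega_p$. Let $s\geq2$ be the sum of these densities. The number of events which occur has mean $s$ and variance at most $s$. The density of the $t$ for which at most one occurs is then at most $s/(s-1)^2$, and this can be made arbitrarily small.
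\end{proof}

\subsection{Irreducibility over the torsion field.}

\begin{teo}\label{general}
Let $K\subset L$ be number fields and let $F\in L[X,T]$ be non-constant and separable in $T$. For all $t\in K$ outside a set of density zero, the following holds. For every number field $k\supset L$ and all but finitely many $t'\in\Sigma(t)$, the Galois group of $F(t',T)$ over $k^\ab(E_{t,\tors})$ contains a copy of the Galois group of $F(j,T)$ over $\cF$, as a group of permutations of the roots. There is a number field, depending only on $F$, such that the two groups are isomorphic whenever $k$ contains it.
\end{teo}

\begin{proof}
Enlarge $L$ as in section \ref{setup}. Enlarging $k$ can only make the Galois group smaller. When $k$ contains the enlarged $L$ and $t'\in U(\ol\QQ)$, the group is induced by a subgroup of $\Gamma$, by the proof of lemma \ref{roots}. It therefore suffices to prove the isomorphism when $k$ is a Galois extension of the enlarged $L$.

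By lemma \ref{sieve}, the $t\in K$ which satisfy $(*)_P$ for no finite set $P$ have density zero. We also discard the finitely many $t\in K$ with complex multiplication. For any other $t$, Serre's theorem \cite{Se} says that $\rho_t(G_k)$ is open in $\GL_2(\widehat\ZZ)$. Its closed commutator subgroup is $\rho_t(G_{k^\ab})$. This subgroup is open in $\SL_2(\widehat\ZZ)$, so it contains some $\mathbf K(e)$.

We apply corollary \ref{criterion} with $L'=k^\ab$. Every element of $\Sigma(t)$ is of the form $j(E_t/C)$ with $C$ cyclic, and only finitely many $C$ have order less than $n_2(P,e)$.
\end{proof}

Part (b) of theorem \ref{main} follows, since the Galois group of an irreducible polynomial is transitive.

\begin{proof}[Proof of corollary \ref{zannier}]
Let $f$ generate $L(Y)$ over $L(h)$, and let $F(h,T)$ be its minimal polynomial with denominators cleared. As $h$ is not modular, $F(j,T)$ has no root in $\cF$. Its Galois group over $\cF$ thus fixes no root. By theorem \ref{general}, for $t$ outside a set of density zero and any $k$, only finitely many of the polynomials $F(t',T)$ with $t'\in\Sigma(t)$ have a root in $k^\ab(E_{t,\tors})$. A point of $Y$ over this field, lying above $t'$, gives such a root, unless it is one of the finitely many points where $f$ is not regular.
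\end{proof}

\subsection{Irreducibility at every point of the orbit.}

To obtain part (a) we need the bound $n_2$ to be uniform in $t$. We use the following consequence of the results of Zywina \cite{Zy} on families of elliptic curves (see also \cite{LSTX}, theorem 1.1). \emph{There is a constant $c$ such that $\rho_t(G_K)$ has index at most $c$ in $\GL_2(\widehat\ZZ)$ for all $t\in K$ outside a set of density zero.}

\begin{proof}[Proof of theorem \ref{main} (a)]
The group $\SL_2(\widehat\ZZ)$ is topologically finitely generated, so it has only finitely many open subgroups of index at most $c[L:K]$. Hence there is an integer $e$ such that $\rho_t(G_L)\supset\mathbf K(e)$ for all $t\in K$ outside a set of density zero.

Fix $\epsilon>0$. Let $P$ be given by lemma \ref{sieve} and let $n_2=n_2(P,e)$. We apply corollary \ref{criterion} with $L'=L$. For $t$ outside a set of upper density at most $\epsilon$, and for all cyclic $C$ of order at least $n_2$, the polynomial $F(t',T)$ with $t'=j(E_t/C)$ is irreducible over $L(E_{t,\tors})$. It is then irreducible over $L(t')$.

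Now let $n<n_2$. Put $j_n(\tau)=j(n\tau)$, and let $\Psi_n$ be the modular polynomial, so that $\Psi_n(j,X)$ is the minimal polynomial of $j_n$ over $L(j)$. The polynomial $F(j_n,T)$ is the image of $F(j,T)$ under an automorphism of $\cF$. It is therefore irreducible over $\cF$, and in particular over $L(j,j_n)$. Thus
$$
L(j)[X,T]/(\Psi_n(j,X),F(X,T))
$$
is a field. By Hilbert's theorem, for $t\in L$ outside a thin set, the algebra
$$
L[X,T]/(\Psi_n(t,X),F(X,T))
$$
is a field of the same degree. For such $t$, the polynomial $F(t',T)$ is irreducible over $L(t')$ for every root $t'$ of $\Psi_n(t,X)$. These roots are the invariants $j(E_t/C)$ with $C$ cyclic of order $n$.

The intersection with $K$ of a thin subset of $L$ is thin, and has density zero (see \cite{Se2}, chapter 3). There are finitely many $n<n_2$. The set of $t\in K$ for which (a) fails thus has upper density at most $\epsilon$. As $\epsilon$ is arbitrary, this set has density zero.
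\end{proof}

\end{document}
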